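\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\fF}{\mathfrak F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dv}{div}
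\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\bfseries Derivation of the Free Boundary Euler Equations from Monge--Amp\`ere Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the free-boundary incompressible Euler equations from a Hamiltonian system of $N$ particles, each tied by a spring to its cell in an optimal partial transport problem. This is the particle form of the free-boundary Euler--Monge--Amp\`ere system. Our results allow vorticity and nonconvex domains in every dimension $d\ge2$, hold on any compact time interval on which the Euler flow is smooth, and include the explicit time discretization. Without surface tension, the particles converge at the rate $N^{-2/(3d)}$ if the pressure is positive and satisfies the Taylor sign condition. They fail to converge if the pressure is negative at a single point, even under the Taylor sign condition. Adding a perimeter term to the Hamiltonian gives convergence to smooth capillary flows at the same rate, with no sign condition. Letting its coefficient vanish slowly recovers every smooth Taylor-stable motion of a ball-like drop.
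\end{abstract}

\tableofcontents

\section{Introduction}

An ideal incompressible fluid surrounded by vacuum occupies a bounded moving domain $\Omega_t\subset\R^d$, $d\ge2$. Its velocity $u$ and pressure $p$ satisfy
\begin{subequations}\label{euler}
\begin{equation}
\pd_tu+(u\cdot\nabla)u+\nabla p+\nabla G=0,\qquad \dv u=0\qquad\text{in }\Omega_t,
\end{equation}
and the boundary obeys
\begin{equation}
V_{\pd\Omega_t}=u\cdot n,\qquad p=\sigma\kappa\qquad\text{on }\pd\Omega_t .
\end{equation}
\end{subequations}
Here $n$ is the outer unit normal, $V_{\pd\Omega_t}$ the normal speed, $\kappa=\dv n$ the mean curvature, and $\sigma\ge0$ the surface tension. The external potential $G$ is smooth, with bounded derivatives of order at least two. Throughout, $\Omega_0$ is a smooth bounded domain with $|\Omega_0|=1$ and connected complement. A solution is called \emph{smooth} on $[0,T]$ if $u$ and $p$ are smooth up to the boundary and the flow map $\Phi_t$ is a smooth family of embeddings of $\overline\Omega_0$.

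We obtain \eqref{euler} from the motion of finitely many particles. Fix $\delta>0$. To the points $x_1,\dots,x_N\in\R^d$ assign disjoint cells $C_1,\dots,C_N$, each of volume $1/N$, which minimize
\[
\frac1{2\delta^2}\sum_{i=1}^N\int_{C_i}|x_i-y|^2\dd y+\sigma\Per(C_1\cup\dots\cup C_N).
\]
Each particle is then attracted by the barycentre of its cell:
\begin{equation}\label{particles}
\ddot x_i=\frac{b_i-x_i}{\delta^2}-\nabla G(x_i),\qquad b_i=N\int_{C_i}y\dd y .
\end{equation}
This autonomous Hamiltonian system has neither a pressure nor an interface among its unknowns. For $\sigma=0$, it is the particle form of the free-boundary Euler--Monge--Amp\`ere system of \textsc{Liu and Luo} \cite{LL26}, and the inviscid core of the simulation method of \textsc{L\'evy} \cite{Lev22}. We ask which solutions of \eqref{euler} it produces as $N\to\infty$ and $\delta\to0$.

\subsection{Geometric Motivation}

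Let $\HH=L^2(\Omega_0;\R^d)$, with norm $\norm{\cdot}$ and scalar product $\ip\cdot\cdot$. An Euler flow is a curve $t\mapsto\Phi_t$ in $\HH$ constrained to preserve volume. Following \cite{Bre00a,BL04,LL26}, the constraint is replaced by a stiff potential.

Call $Z\in\HH$ \emph{admissible} if it pushes Lebesgue measure on $\Omega_0$ forward to a density $\chi_Z$ with $0\le\chi_Z\le1$. When $\sigma>0$, we also require $\chi_Z$ to be the indicator of a set of finite perimeter. Put
\begin{equation}\label{potential}
\cV(X)=\inf_{Z\text{ admissible}}\Big\{\frac{\norm{X-Z}^2}{2\delta^2}+\sigma\Per(\chi_Z)\Big\},
\end{equation}
where the last term is absent if $\sigma=0$. A map attaining the infimum is called a \emph{minimizer for $X$}.

Fix a partition of $\Omega_0$ into measurable sets $\omega_1,\dots,\omega_N$ of volume $1/N$. Let $\HH_N$ be the space of maps that are constant on each $\omega_i$, let $\Pi$ be the orthogonal projection onto $\HH_N$, and set
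\[
h=\norm{\Id-\Pi\,\Id}.
\]
There are partitions with $h\le CN^{-1/d}$ \cite{GL17}. For $X\in\HH_N$, define
\[
\fF(X)=\overline{\operatorname{conv}}\,\big\{\delta^{-2}(X-\Pi Z): Z\text{ is a minimizer for }X\big\}.
\]
The precise form of \eqref{particles}, valid also at collisions and when the cells are not unique, is
\begin{equation}\label{ode}
\pd_tX=V,\qquad \pd_tV=-f-\nabla G(X),\qquad f(t)\in\fF(X(t))\quad\text{for a.e. }t,
\end{equation}
with $X\in W^{2,\infty}(0,T;\HH_N)$. Solutions exist for all data and all times, and they conserve energy (Lemma~\ref{lem:existence}). We also consider the explicit symplectic scheme with step $\tau$,
\begin{equation}\label{scheme}
V^{n+1}=V^n-\tau\big(f^n+\nabla G(X^n)\big),\qquad X^{n+1}=X^n+\tau V^{n+1},\qquad f^n\in\fF(X^n).
\end{equation}
The value $N=\infty$ is allowed. It means $\Pi=\Id$ and $h=0$, and a solution is then required to have a minimizer at every time. After relabelling, the classical solutions of \cite{LL26} are of this kind, with $\sigma=0$ and $G=0$.

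For $\sigma=0$, the constraint $\chi_Z\le1$ is an inequality. The relaxed fluid therefore resists compression but cannot sustain tension. This suggests that the sign of the pressure in the whole fluid decides whether the approximation converges. The perimeter term supplies the missing cohesion, since opening a small cavity costs more surface energy than the tension releases.

\subsection{Related Work}

\textsc{Brenier} \cite{Bre00a} derived the Euler equations in a fixed domain from particles attracted to the nearest permutation of a grid. \textsc{Brenier and Loeper} \cite{BL04} and \textsc{Loeper} \cite{Loe05} proved the corresponding limits for the Vlasov-- and Euler--Monge--Amp\`ere equations. \textsc{Han-Kwan and Iacobelli} \cite{HI21} obtained the periodic Euler equations from Coulomb particles. None of these problems has a free surface.

The closest convergence theorem is due to \textsc{Gallou\"et and M\'erigot} \cite{GM18}, who introduced \eqref{particles} and \eqref{scheme} for a container filled by the fluid. For flows less regular than ours, they bound the velocity error by $h/\delta+\delta+h^{1/2}$, with a further time-stepping error that is small when $\tau=o(\delta^2)$. \textsc{Gallou\"et, M\'erigot and Natale} \cite{GMN22} treated barotropic fluids by a relative energy argument. The potential \eqref{potential} with $\sigma=0$ was used for a first-order model of crowd motion in \cite{LMSS20}. \textsc{L\'evy} \cite{Lev22} extended the method of \cite{GM18} to free surfaces by partial optimal transport; see also \cite{PL26}. To our knowledge, convergence has not been proved in that setting. Our perimeter term differs from the treatment of surface tension in those simulations.

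\textsc{Liu and Luo} \cite{LL26} formulated the continuum problem with a free boundary. For fixed $\delta$, they proved local well-posedness for uniformly convex domains and densities larger than one, and they left the limit $\delta\to0$ open. Their static solver is the Wasserstein projection onto densities bounded by one \cite{DPMSV16}. That class of densities also arises when the least action principle for drops is relaxed \cite{LPS19}.

For the local theory of \eqref{euler}, with surface tension or under the Taylor sign condition
\begin{equation}\label{taylor}
\nabla_np<0\qquad\text{on }\pd\Omega_t,\quad 0\le t\le T,
\end{equation}
see \cite{Wu99,Lin05,CS07,SZ08,IPTT}. Boundary integral discretizations of irrotational water waves are known to converge \cite{BHL96}.

Our proof uses the modulated energy method \cite{Bre00b,BL04,GM18}. The correction $\Id+\delta^2\nabla p$ comes from the Legendre relation in \cite{LL26}. The interface functional \eqref{tilt} and the form of its transport estimate follow \textsc{Fischer and Hensel} \cite{FH20}; see also \cite{JS15}.

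\subsection{Main Results}

Fix $\Lambda>0$. A \emph{relaxed solution} is either a solution of \eqref{ode} on $[0,T]$, in which case we put $\tau=0$, or a solution of \eqref{scheme} with
\[
0<\tau\le\Lambda\delta^2 .
\]
In the second case $t$ ranges over the times $t_n=n\tau\le T$, and $(X,V)(t_n)=(X^n,V^n)$. Given a smooth solution of \eqref{euler}, set
\begin{align}
\Err(t)&=\norm{X(t)-\Phi_t}+\norm{V(t)-\pd_t\Phi_t}+\sup_Z\norm{\chi_Z-\one_{\Omega_t}}_{L^1(\R^d)},\notag\\
\varepsilon_0&=\delta^{-1}\norm{X(0)-\Id-\delta^2\nabla p_0}+\norm{V(0)-u_0},\label{eps0}
\end{align}
where $Z$ runs over the minimizers for $X(t)$. Thus $\Err$ measures the trajectories, the velocities and the fluid domain. The constants below depend on the Euler solution, $G$, $T$ and $\Lambda$. They do not depend on $N$, the partition, $\delta$ or $\tau$.

\begin{theorem}[Convergence]\label{thm:main}
Let $(u,p,\Omega_t)$ be a smooth solution of \eqref{euler} on $[0,T]$. Assume one of the following:
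\begin{enumerate}
\item[(a)] $\sigma=0$, the condition \eqref{taylor} holds, and $p>0$ in $\Omega_t$ for $0\le t\le T$;
\item[(b)] $\sigma>0$.
\end{enumerate}
Then there are $\delta_0,C>0$ such that every relaxed solution with $\delta\le\delta_0$ satisfies
\begin{equation}\label{main}
\sup_t\Err(t)\le C(\varepsilon_0+\delta^2).
\end{equation}
In particular, for $X(0)=\Pi(\Id+\delta^2\nabla p_0)$ and $V(0)=\Pi u_0$,
\begin{equation}\label{rate}
\sup_t\Err(t)\le C\Big(\frac h\delta+\delta^2\Big).
\end{equation}
\end{theorem}

With $h\le CN^{-1/d}$, $\delta=N^{-1/(3d)}$ and $\tau=\delta^2$, the error is $O(N^{-2/(3d)})$. The uncorrected positions $X(0)=\Pi\,\Id$ give $h/\delta+\delta$ in place of \eqref{rate}. If $\sigma=0$ and the flow is irrotational, then $-\Delta p=|\nabla u|^2+\Delta G$. By the maximum principle and Hopf's lemma, (a) then holds whenever this function is nonnegative and vanishes identically at no time.

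In \S\ref{sec:complements} we show that \eqref{rate} is optimal for the full error controlled by the proof, and we treat containers. For a filled container and a smooth flow, this raises the order $h^{1/2}$ of \cite{GM18} to $h^{2/3}$.

The positivity assumption in (a) cannot be dropped.

\begin{theorem}[Failure under negative pressure]\label{thm:negative}
Let $(u,p,\Omega_t)$ be a smooth solution of \eqref{euler} on $[0,T]$ with $\sigma=0$, and suppose that $p(t,x)<0$ for some $t\in[0,T]$ and $x\in\Omega_t$. Then there is $c>0$ such that every relaxed solution with $\delta+\varepsilon_0\le c$ satisfies
\[
\sup_t\norm{X(t)-\Phi_t}\ge c .
\]
There are such Euler solutions for which $G=0$, $\Omega_0$ is a disc, and \eqref{taylor} holds.
\end{theorem}

A vanishing amount of surface tension in the particle system removes this obstruction.

\begin{theorem}[Convergence under the Taylor sign condition alone]\label{thm:taylor}
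Let $G=0$, and let $\overline\Omega_0$ be diffeomorphic to a closed ball. Let $(u,p,\Omega_t)$ be a smooth solution of \eqref{euler} on $[0,T]$ with zero surface tension which satisfies \eqref{taylor}. Then there are $\sigma_0,c,C>0$ with the following property. If $0<\sigma\le\sigma_0$ in \eqref{potential} and
\[
\delta+\delta^{-1}\norm{X(0)-\Id}+\norm{V(0)-u_0}\le c\,\sigma^d,
\]
then every relaxed solution satisfies $\sup_t\Err(t)\le C\sigma$.
\end{theorem}

For example, one may start from $(\Pi\,\Id,\Pi u_0)$ and take $\delta=h^{1/2}$, with $\sigma$ a large multiple of $h^{1/(2d)}$.

The interaction in \eqref{particles} is a many-body interaction, and for $\sigma>0$ we make no claim about the cost of computing it. For $\sigma=0$, we do not settle the borderline cases in which $p\ge0$ but (a) fails.

The proofs use no regularity of the optimal cells. Subtracting the Moreau envelope of the Euler pressure from $\cV$ splits the potential energy into a pointwise gap and a domain error. Both change slowly when a minimizer is carried along by the Euler flow, so the transported minimizer is a good competitor at a later time. This gives a one-step inequality that serves for both \eqref{ode} and \eqref{scheme}. The three theorems correspond to different lower bounds for the domain error.

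\section{Static Estimates for the Relative Energy}

\subsection{Geometric Settings}

We write $D_t=\pd_t+u\cdot\nabla$. The comparison flow must be defined on all of $\R^d$, and for Theorem~\ref{thm:taylor} it will solve the equations only approximately.

\begin{definition}\label{def:ref}
A \emph{reference flow with defect $\varrho\ge0$} is a pair $(u,p)$ of smooth functions on $[0,T]\times\R^d$, bounded together with all their derivatives, with the following properties. The field $u$ is compactly supported and divergence free. If $\Phi_t$ is its flow and $\Omega_t=\Phi_t(\Omega_0)$, then
\[
|D_tu+\nabla p+\nabla G|\le\varrho\quad\text{in }\Omega_t,\qquad p=\sigma\kappa\quad\text{on }\pd\Omega_t .
\]
\end{definition}

\begin{lemma}\label{lem:extension}
Let $(u,p,\Omega_t)$ be a smooth solution of \eqref{euler}. Every smooth divergence-free field $v$ on $\bigcup_t\{t\}\times\overline\Omega_t$ has a smooth, compactly supported, divergence-free extension to $[0,T]\times\R^d$. In particular, $(u,p)$ extends to a reference flow with defect zero.
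\end{lemma}

\begin{proof}
Take any smooth compactly supported extensions $\tilde u,\tilde v$, and let $\Xi_t$ be the flow of $\tilde u$. Remove $\overline\Omega_0$ from a large open ball containing both supports, and call the result $O$. It is a smooth connected domain. The function $g_t=((\dv\tilde v)\circ\Xi_t)\det\nabla\Xi_t$ is smooth, vanishes outside $O$, and has integral zero.

The Bogovski\u\i\ operator $\mathfrak B$ of $O$ is a linear right inverse of the divergence which, for every $k$, maps the mean-zero functions in $H^k_0(O)$ boundedly into $H^{k+1}_0(O;\R^d)$ \cite[\S III.3]{Gal11}. Hence $\mathfrak Bg_t$, extended by zero, is smooth in $(t,x)$. By Piola's identity,
\[
\tilde v-\Big(\frac{\nabla\Xi_t\,\mathfrak Bg_t}{\det\nabla\Xi_t}\Big)\circ\Xi_t^{-1}
\]
is divergence free, and it equals $v$ on $\overline\Omega_t$.
\end{proof}

Fix a reference flow. Unless stated otherwise, constants depend only on $\Omega_0,T,\Lambda,G$, an upper bound for $\sigma$, and bounds for finitely many derivatives of $(u,p)$. We always assume
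\[
\delta\le1,\qquad \tau\le1,\qquad \delta^2\norm{\nabla^2p}_{L^\infty}\le\tfrac14 .
\]

Let $s=s(t,x)$ be the signed distance to $\Gamma_t=\pd\Omega_t$, negative in $\Omega_t$, and let $\theta=\min(|s|,1)$. Choose $r_0\le1/2$ so small that $s$ is smooth, with uniform bounds, on $\{|s|<2r_0\}$, and that the normal coordinates $(y,s)\mapsto y+s\,n(y)$ have Jacobian $J\in[1/2,2]$ there. Since $\Gamma_t$ is transported by $u$, we have $|D_ts|\le C|s|$ in this collar.

For a density $0\le\chi\le1$ of mass one with finite second moment, define
\[
B_t(\chi)=\int|\chi-\one_{\Omega_t}|\,\theta\dd x,\qquad
w_t(\chi)=\sup_{\operatorname{Lip}\varphi\le1}\int(\chi-\one_{\Omega_t})\varphi\dd x .
\]
The function $\chi-\one_{\Omega_t}$ has the sign of $s$. Testing with $\varphi=\theta\operatorname{sgn}s$, and splitting the $L^1$ norm at a level $\theta\approx B_t^{1/2}$, we obtain
\begin{equation}\label{Bw}
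B_t(\chi)\le w_t(\chi),\qquad \norm{\chi-\one_{\Omega_t}}_{L^1}\le CB_t(\chi)^{1/2}.
\end{equation}

Let $\gamma$ be a smooth function supported in $(-2r_0,2r_0)$, with $\gamma(s)=1-s^2$ near zero and $0\le\gamma<1$ away from zero. Put $\xi=\gamma(s)\nabla s$. For a set $U$ of finite perimeter, with reduced boundary $\pd^*U$ and outer normal $\nu$, set
\begin{equation}\label{tilt}
E_t(U)=\int_{\pd^*U}(1-\xi\cdot\nu)\dd\mathcal H^{d-1}=\Per(U)-\int_U\dv\xi\dd x .
\end{equation}
Since $|\xi|=\gamma(s)\le1-c\theta^2$,
\begin{equation}\label{tiltcontrol}
\theta^2+|\nu-\xi|^2\le C(1-\xi\cdot\nu).
\end{equation}
We identify sets with their indicators, and terms containing $E_t$ are absent when $\sigma=0$.

\subsection{The relative potential energy}

Define
\[
S_t=\Id+\delta^2\nabla p_t,\qquad \Psi_t=S_t\circ\Phi_t,\qquad
\hat p_t(x)=\min_y\Big\{p_t(y)+\frac{|x-y|^2}{2\delta^2}\Big\}.
\]
The map $S_t$ is a diffeomorphism of $\R^d$, and both $S_t$ and $S_t^{-1}$ are $2$-Lipschitz. The minimum is attained at $y=S_t^{-1}x$, and $\nabla\hat p_t(x)=\nabla p_t(y)=(x-y)/\delta^2$. With this $y$, the pointwise gap is
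\begin{equation}\label{gap}
\begin{split}
k_t(x,z)&\coloneqq\frac{|x-z|^2}{2\delta^2}+p_t(z)-\hat p_t(x)\\
&=\frac{|y-z|^2}{2\delta^2}+\int_0^1(1-\lambda)\,\nabla^2p_t\big(y+\lambda(z-y)\big)[z-y,z-y]\dd\lambda .
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{gapbounds}
\frac{|y-z|^2}{4\delta^2}\le k_t(x,z)\le\frac{|y-z|^2}{\delta^2},\qquad \nabla_xk_t(x,z)=\frac{y-z}{\delta^2}.
\end{equation}

The domain error is
\[
\cG_t(\chi)=\sigma\big(\Per(\chi)-\Per(\Omega_t)\big)+\int(\one_{\Omega_t}-\chi)\,p_t\dd x ,
\]
and the relative potential energy is
\begin{equation}\label{relative}
\begin{split}
\cR_t(X)&\coloneqq\cV(X)-\int_{\Omega_0}\hat p_t(X)+\int_{\Omega_t}p_t-\sigma\Per(\Omega_t)\\
&=\inf_{Z\text{ admissible}}\Big\{\int_{\Omega_0}k_t(X,Z)+\cG_t(\chi_Z)\Big\}.
\end{split}
\end{equation}
The last infimum has the same minimizers as \eqref{potential}. Given $t$, $X$ and a minimizer $Z$, we write
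\[
A=\Psi_t^{-1}(X),\qquad Y=S_t^{-1}(X)=\Phi_t(A),\qquad \cK=\int_{\Omega_0}k_t(X,Z).
\]
By \eqref{gapbounds},
\begin{equation}\label{wbound}
w_t(\chi_Z)\le\norm{Z-\Phi_t}\le2\delta\cK^{1/2}+C\norm{A-\Id}.
\end{equation}

Let $q=p-\sigma\dv\xi$. Both $q$ and $D_tq$ are bounded, Lipschitz, and zero on $\Gamma_t$. Since $\Per(\Omega_t)=\int_{\Omega_t}\dv\xi$, we have
\begin{equation}\label{Gq}
\cG_t(\chi)=\sigma E_t(\chi)+\int(\one_{\Omega_t}-\chi)\,q\dd x,\qquad |q|+|D_tq|\le C_0\theta .
\end{equation}
Finally, put
\[
\cD_t(\chi)=\sigma E_t(\chi)+B_t(\chi).
\]

\subsection{Transport of the domain error}

\begin{lemma}\label{lem:transport}
Let $\chi$ be the density of an admissible map, let $0\le t\le t'\le T$, and put $\chi_{t'}=\chi\circ\Phi_t\circ\Phi_{t'}^{-1}$. Then
\[
\cG_{t'}(\chi_{t'})\le\cG_t(\chi)+C(t'-t)\,\cD_t(\chi).
\]
\end{lemma}

\begin{proof}
The map $\Phi_{t'}\circ\Phi_t^{-1}$ is uniformly bi-Lipschitz, preserves volume, and sends $\Omega_t$ onto $\Omega_{t'}$. Hence $B_{t'}(\chi_{t'})\le CB_t(\chi)$, and by \eqref{Gq},
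\[
\frac{\mathrm d}{\mathrm dt'}\int(\one_{\Omega_{t'}}-\chi_{t'})\,q=\int(\one_{\Omega_{t'}}-\chi_{t'})\,D_tq\le CB_t(\chi).
\]
This settles the case $\sigma=0$. For $\sigma>0$, it remains to prove $\frac{\mathrm d}{\mathrm dt}E_t(U_t)\le CE_t(U_t)$ for any set $U_t$ of finite perimeter transported by $u$.

Write $Q(a,b)=a\cdot(b\cdot\nabla)u$. Since $\dv u=0$, the first variation of the perimeter is $-\int_{\pd^*U_t}Q(\nu,\nu)$, and $D_t\dv\xi=\dv(D_t\xi-(\xi\cdot\nabla)u)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}E_t(U_t)=-\int_{\pd^*U_t}\big[Q(\nu,\nu)-Q(\nu,\xi)+\nu\cdot D_t\xi\big]\dd\mathcal H^{d-1}.
\]
Define the field $\Upsilon$ by $b\cdot\Upsilon=b\cdot D_t\xi+Q(\xi,b)-Q(\xi,\xi)\,\xi\cdot b$ for $b\in\R^d$. The integrand equals
\begin{equation}\label{integrand}
Q(\nu-\xi,\nu-\xi)-Q(\xi,\xi)(1-\xi\cdot\nu)+(\nu-\xi)\cdot\Upsilon+\xi\cdot\Upsilon .
\end{equation}
In the collar, $b\cdot D_t\nabla s=b\cdot\nabla(D_ts)-Q(\nabla s,b)$. On $\Gamma_t$ the vector $\nabla(D_ts)$ is normal, and the choice $b=\nabla s$ shows that it equals $Q(n,n)n$. Thus $\Upsilon=0$ on $\Gamma_t$, and so $|\Upsilon|\le C\theta$. Moreover,
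\[
\xi\cdot\Upsilon=\gamma\gamma'D_ts+Q(\xi,\xi)(1-\gamma^2)=O(\theta^2).
\]
By \eqref{tiltcontrol}, the modulus of \eqref{integrand} is at most $C(1-\xi\cdot\nu)$.
\end{proof}

\subsection{An interpolation inequality}

When the pressure changes sign, the integral in \eqref{Gq} can be negative. The next lemma absorbs it into the perimeter term.

\begin{lemma}\label{lem:interp}
Let $U$ have finite perimeter, volume one and finite second moment. Write $E,B,w$ for $E_t(U),B_t(U),w_t(U)$, and let $g=\one_U-\one_{\Omega_t}$. For $0<r\le r_0$,
\begin{equation}\label{far}
M_r\coloneqq\int_{\{|s|\ge r\}}|g|\dd x\le C_r\,w^{1/d}(E+B).
\end{equation}
For every $\eta>0$,
\begin{equation}\label{interp}
B\le\eta E+C_\eta w^2 .
\end{equation}
The constants are uniform in $t$ and $U$.
\end{lemma}

\begin{proof}
\emph{Step 1: away from the boundary.} Let $\vartheta$ be a $(2/r)$-Lipschitz function of $|s|$, with values in $[0,1]$, equal to $0$ for $|s|\le r/2$ and to $1$ for $|s|\ge r$. By \eqref{tiltcontrol}, the total variation of $\vartheta|g|$ is at most
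\[
\mathcal H^{d-1}\big(\pd^*U\cap\{|s|\ge r/2\}\big)+\frac2r\int_{\{|s|\ge r/2\}}|g|\le C_r(E+B).
\]
The Sobolev inequality gives $M_r^{(d-1)/d}\le C_r(E+B)$. Together with $M_r\le B/r\le w/r$, this proves \eqref{far}.

\emph{Step 2: averaging along the boundary.} Let $\bar\chi(y,s)$ denote $\one_U$ in normal coordinates on $\Gamma_t\times(-r,r)$. It is a $BV$ function, and its derivative is obtained from $-\nu\,\mathcal H^{d-1}|_{\pd^*U}$ by the change of variables. The derivative in $y$ involves only the component of $\nu$ orthogonal to $\nabla s$, whose length is at most $|\nu-\xi|$. The positive part of the derivative in $s$ is carried by $\{\nu\cdot\nabla s<0\}$, where $1-\xi\cdot\nu\ge1$. Thus \eqref{tiltcontrol} yields
\begin{equation}\label{bv}
\int|s|\dd|D_y\bar\chi|+\int\dd(D_s\bar\chi)_+\le CE,
\end{equation}
with $C$ independent of $r$.

After reducing $r_0$ if necessary, choose a finite partition of unity $(\psi_j)$ on $\Gamma_t$ subordinate to geodesic balls $\Gamma^j$ of radius $r$ with bounded overlap, such that $\operatorname{Lip}\psi_j\le C/r$ and $m_j\coloneqq\int\psi_j\ge cr^{d-1}$. Set
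\[
\lambda_j(s)=\frac1{m_j}\int\bar\chi(y,s)\psi_j(y)\dd y,\qquad a_j=\lambda_j(1-\lambda_j),
\]
and let $\beta_j$ be the total mass of $(\lambda_j')_+$ on $(-r,r)$. For a.e.\ $s$, the $L^1$ Poincar\'e inequality on $\Gamma^j$ gives
\[
2m_j^2a_j(s)=\iint|\bar\chi(y,s)-\bar\chi(y',s)|\,\psi_j(y)\psi_j(y')\dd y\dd y'\le Cr^d\,|D_y\bar\chi(\cdot,s)|(\Gamma^j).
\]
Summing in $j$ and using \eqref{bv}, we get
\begin{equation}\label{sums}
\sum_jm_j\int_{-r}^r|s|\,a_j\dd s\le CrE,\qquad\sum_jm_j\beta_j\le CE .
\end{equation}

\emph{Step 3: a one-dimensional identity.} Let $H_j=\int_{-r}^r(\lambda_j-\one_{\{s<0\}})\dd s$. Expanding both sides shows that
\begin{equation}\label{oned}
\int_{-r}^rs\,(\lambda_j-\one_{\{s<0\}})\dd s=\frac{H_j^2}2+\iint_{-r<s<s'<r}(1-\lambda_j(s))\,\lambda_j(s')\dd s\dd s'.
\end{equation}
For a.e.\ $s<s'$ we have $\lambda_j(s')\le\lambda_j(s)+\beta_j$, and hence
\[
(1-\lambda_j(s))\lambda_j(s')\le\min\{a_j(s),a_j(s')\}+\beta_j .
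\]
Bound the minimum by the value of $a_j$ at whichever of $s,s'$ has larger modulus. The double integral in \eqref{oned} is then at most $2\int|s|a_j\dd s+2r^2\beta_j$. Multiply \eqref{oned} by $m_j$ and sum. Since $sg=|s||g|$ and $J\le2$, \eqref{sums} gives
\begin{equation}\label{collar}
\int_{\{|s|<r\}}\theta|g|\dd x\le\sum_jm_jH_j^2+CrE .
\end{equation}

\emph{Step 4: conclusion.} We have $m_jH_j=\int_{\{|s|<r\}}g\,\psi_jJ^{-1}\dd x$. Multiply $\psi_jJ^{-1}$ by a cutoff in $s$ which equals one for $|s|\le r$ and vanishes for $|s|\ge3r/2$. The result is a $C_r$-Lipschitz function on $\R^d$, so that $|m_jH_j|\le C_rw+CM_r\le C_rw$. From \eqref{collar} and \eqref{far},
\[
B\le CrE+C_rw^2+C_rw^{1/d}(E+B).
\]
Choose $r$ with $Cr\le\eta/4$, and then $w_*>0$ with $C_rw_*^{1/d}\le\min(1/2,\eta/4)$. If $w\le w_*$, we obtain \eqref{interp}. If $w>w_*$, then $B\le w\le w^2/w_*$.
\end{proof}

\subsection{Coercivity}

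Given constants $K\ge1$ and $\beta\ge0$, set
\[
\cW_t(X)=\cR_t(X)+K\norm{A-\Id}^2+\beta .
\]
We say that $(t,X)$ is \emph{coercive} if every minimizer $Z$ for $X$ satisfies
\begin{equation}\label{coercive}
\cK+\cD_t(\chi_Z)+\norm{A-\Id}^2\le C_*\cW_t(X).
\end{equation}

\begin{lemma}\label{lem:coercive}
In each of the following cases there are $K$, $C_*$ and $\delta_0$ for which the assertion holds whenever $\delta\le\delta_0$.
\begin{enumerate}
\item[(a)] Let $\sigma=0$ and $-p\operatorname{sgn}s\ge c_0\theta$ on $[0,T]\times\R^d$, with $c_0>0$. Then every $(t,X)$ is coercive with $\beta=0$.
\item[(b)] Let $\sigma>0$. Then every $(t,X)$ is coercive with $\beta=0$. Here the constants depend on $\sigma$.
\item[(c)] Let $\nabla_np\le-c_0<0$ on $\Gamma_t$ for all $t$. There are $\sigma_1,c_1>0$ such that, if $0<\sigma\le\sigma_1$, then $(t,X)$ is coercive with $\beta=0$ whenever
\begin{equation}\label{small}
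\mu_t(X)\coloneqq\delta^2+\delta\,\cR_t(X)_+^{1/2}+\norm{A-\Id}\le c_1\sigma^d .
\end{equation}
Here no constant depends on $\sigma$.
\item[(d)] Let $\sigma=0$ and $\ell\ge0$. Then every $(t,X)$ with $\norm{X-\Phi_t}\le\ell$ is coercive with $\beta=C(\delta^2+\ell)$. The constants do not depend on $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a minimizer, and evaluate $\cG,\cD,E,B,w$ at $\chi_Z$. Then $\cR_t(X)=\cK+\cG$.

In case (a), $\cG\ge c_0B$, and we take $K=1$.

In case (b), \eqref{Gq} and \eqref{interp} with $\eta=\sigma/(2C_0+2)$ give $\cG\ge\sigma E-C_0B\ge\frac12\cD-Cw^2$. By \eqref{wbound},
\[
\cR_t(X)\ge(1-C\delta^2)\cK+\tfrac12\cD-C\norm{A-\Id}^2 .
\]
It suffices to take $\delta_0$ small and $K$ large.

In case (c), $\nabla_nq\le-c_0/2$ on $\Gamma_t$ if $\sigma_1$ is small. Hence $-q\operatorname{sgn}s\ge c_0\theta/4$ in a collar $|s|<r$, with $r$ independent of $\sigma$. By \eqref{Gq} and \eqref{far},
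\[
\cG\ge\sigma E+\frac{c_0}4B-CM_r\ge\sigma E+\frac{c_0}4B-Cw^{1/d}(E+B).
\]
Thus $\cG\ge c\cD$ if $w/\sigma^d$ is small enough. On the other hand, \eqref{Gq} and \eqref{Bw} give $\cK\le\cR_t(X)+C_0w$. Inserting this into \eqref{wbound} gives $w\le C\mu_t(X)$. The assertion follows for small $c_1$, with $K=1$.

In case (d), $\norm{A-\Id}\le C\norm{X-\Psi_t}\le C(\ell+\delta^2)$. By \eqref{Gq}, \eqref{Bw} and \eqref{wbound},
\[
\cK+B\le\cR_t(X)+(C_0+1)w\le\cR_t(X)+\tfrac12\cK+C(\delta^2+\ell).
\]
This gives \eqref{coercive} with $K=1$ and $C_*=2$.
\end{proof}

\section{Convergence of the Dynamical Problems}

\subsection{Construction of Solutions}

\begin{lemma}\label{lem:existence}
Let $N<\infty$. Every $X\in\HH_N$ has a minimizer. For all initial data in $\HH_N\times\HH_N$, the problem \eqref{ode} has a solution on $[0,\infty)$. Every solution conserves
\[
\tfrac12\norm V^2+\cV(X)+\int_{\Omega_0}G(X).
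\]
\end{lemma}

\begin{proof}
The function $\sqrt{\cV}$ is Lipschitz on $\HH$. For $X\in\HH_N$, a map $Z$ enters \eqref{potential} only through the densities $\chi_i=Z_\#(\one_{\omega_i}\dd z)$. Since $\omega_i$ is nonatomic, every family of densities of mass $1/N$ with finite second moments arises in this way.

Let $X_k\to X$ in $\HH_N$, and let $Z_k$ be admissible maps whose energies at $X_k$ exceed $\cV(X_k)$ by $o(1)$. Comparison with $Z=\Id$ bounds their second moments and, if $\sigma>0$, their perimeters. Along a subsequence, the densities $\chi_{k,i}$ converge weakly$^*$ in $L^\infty$, and their masses and barycentres converge. If $\sigma>0$, their sums converge in $L^1$ to an indicator. By lower semicontinuity, the limit defines a minimizer for $X$.

Thus minimizers exist, and $\fF$ is an upper semicontinuous map with nonempty compact convex values. Comparison with $\Id$ also shows that it grows at most linearly. The existence theorem for differential inclusions \cite[Chapter~2]{AC84} gives a global solution.

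For $f\in\fF(X)$ and $W\in\HH_N$, the definition of $\cV$ gives
\[
\cV(X+W)\le\cV(X)+\ip fW+\frac{\norm W^2}{2\delta^2}.
\]
Using increments of both signs, we find $\frac{\mathrm d}{\mathrm dt}\cV(X)=\ip fV$ for a.e.\ $t$. Conservation of energy follows.
\end{proof}

\subsection{A one-step inequality}

From now on, constants may also depend on $K$ and $C_*$, but not on $\beta$.

\begin{lemma}\label{lem:step}
Let $X\in\HH_N$, let $(t,X)$ be coercive, and let $f\in\fF(X)$. Then
\begin{equation}\label{force}
\norm{f-\nabla\hat p_t(X)}^2\le C\delta^{-2}\cW_t(X).
\end{equation}
Moreover, if $e\in\HH_N$, $0<\tau\le\min(1,T-t)$ and $X'=\Psi_{t+\tau}(A)+\tau e$, then
\begin{equation}\label{step}
\cW_{t+\tau}(X')\le(1+C\tau)\cW_t(X)+\tau\ip{f-\nabla\hat p_t(X)}e+C\tau\Big(1+\frac\tau{\delta^2}\Big)\norm e^2 .
\end{equation}
\end{lemma}

\begin{proof}
Each inequality defines a closed convex set of vectors $f$. We may therefore assume $f=\delta^{-2}(X-\Pi Z)$ for a minimizer $Z$. Since $Y\in\HH_N$,
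\begin{equation}\label{fY}
f-\nabla\hat p_t(X)=\delta^{-2}\,\Pi(Y-Z).
\end{equation}
Now \eqref{force} follows from \eqref{gapbounds} and \eqref{coercive}.

For $t\le t'\le t+\tau$, put
\[
X_{t'}=\Psi_{t'}(A),\qquad Y_{t'}=\Phi_{t'}(A),\qquad Z_{t'}=\Phi_{t'}\circ\Phi_t^{-1}(Z).
\]
The map $Z_{t'}$ is admissible, and its density is the transported density of Lemma~\ref{lem:transport}. Pointwise on $\Omega_0$, the velocities of $Y_{t'}$ and $Z_{t'}$ are bounded, and
\[
|\pd_{t'}(Y_{t'}-Z_{t'})|\le C|Y_{t'}-Z_{t'}|.
\]
Differentiating the second line of \eqref{gap}, we find $|\pd_{t'}[k_{t'}(X_{t'},Z_{t'})]|\le Ck_{t'}(X_{t'},Z_{t'})$. Hence, at $t'=t+\tau$,
\[
k_{t'}(X_{t'},Z_{t'})\le(1+C\tau)\,k_t(X,Z),\qquad |(Y_{t'}-Z_{t'})-(Y-Z)|\le C\tau|Y-Z|.
\]
By \eqref{gapbounds}, the gradient $\nabla_xk_{t'}$ is $2\delta^{-2}$-Lipschitz in $x$. Therefore
\begin{align*}
k_{t'}(X',Z_{t'})&\le k_{t'}(X_{t'},Z_{t'})+\frac\tau{\delta^2}\,e\cdot(Y_{t'}-Z_{t'})+\frac{\tau^2}{\delta^2}|e|^2\\
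&\le(1+C\tau)\,k_t(X,Z)+\frac\tau{\delta^2}\,e\cdot(Y-Z)+\frac{C\tau^2}{\delta^2}|e|^2 .
\end{align*}
In the last step we used $|e||Y-Z|\le|e|^2+4\delta^2k_t(X,Z)$. Integrate over $\Omega_0$, and use $Z_{t'}$ as a competitor in \eqref{relative}. Lemma~\ref{lem:transport} and \eqref{fY} give
\[
\cR_{t+\tau}(X')\le\cR_t(X)+\tau\ip{f-\nabla\hat p_t(X)}e+C\tau\big(\cK+\cD_t(\chi_Z)\big)+\frac{C\tau^2}{\delta^2}\norm e^2 .
\]
Finally, $A'=\Psi_{t+\tau}^{-1}(X')$ satisfies $|A'-A|\le C\tau|e|$, so that
\[
\norm{A'-\Id}^2\le(1+C\tau)\norm{A-\Id}^2+C\tau\norm e^2 .
\]
Adding these estimates and using \eqref{coercive} proves \eqref{step}.
\end{proof}

\subsection{The modulated energy}

For a relaxed solution, let $A(t)=\Psi_t^{-1}(X(t))$ and define
\[
e(t)=V(t)-\Big(\pd_t\Psi_t-\frac\tau2\pd_t^2\Psi_t\Big)(A(t)),\qquad \cF(t)=\frac12\norm{e(t)}^2+\cW_t(X(t)).
\]
Set $\varepsilon=\varepsilon_0+\delta^2+\varrho$. Both $\varepsilon_0$ and $\Err$ now refer to the reference flow.

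\begin{proposition}\label{prop:stability}
Let $t_*\in[0,T]$ be a time at which the relaxed solution is defined, and suppose that $(t,X(t))$ is coercive at all times $t<t_*$. Then
\begin{equation}\label{Fbound}
\cF(t)\le C(\varepsilon^2+\beta),\qquad\norm{A(t)-\Id}^2\le C(\varepsilon^2+\beta)\qquad\text{for }t\le t_* .
\end{equation}
At each coercive time $t\le t_*$, every minimizer satisfies
\begin{equation}\label{Ebound}
\Err(t)^2+\cK\le C(\varepsilon^2+\beta).
\end{equation}
The constant $C$ does not depend on $t_*$.
\end{proposition}

\begin{proof}
\emph{Initial energy.} Since $\Psi_0=S_0$, we have $\norm{A(0)-\Id}\le2\delta\varepsilon_0$. Taking $Z=\Id$ in \eqref{relative} and using \eqref{gapbounds} gives $\cR_0(X(0))\le4\varepsilon_0^2$. Also $\norm{e(0)}\le C(\varepsilon_0+\delta^2+\tau)$. Thus $\cF(0)\le C\varepsilon^2+\beta$.

\emph{Consistency.} For $a\in\R^d$, put
\[
\Res_t(a)=\pd_t^2\Psi_t(a)+\nabla\hat p_t(\Psi_t(a))+\nabla G(\Psi_t(a)).
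\]
Because $\nabla\hat p_t\circ\Psi_t=\nabla p_t\circ\Phi_t$, this differs by $O(\delta^2)$ from $(D_tu+\nabla p+\nabla G)(t,\Phi_t(a))$. The latter function is Lipschitz in $a$ and bounded by $\varrho$ on $\Omega_0$. Comparing $a=A(z)$ with $a=z$, we obtain
\begin{equation}\label{res}
\norm{\Res_t(A)}\le C\big(\norm{A-\Id}+\delta^2+\varrho\big).
\end{equation}

\emph{Continuous time.} Here $\tau=0$, and $\cF$ is Lipschitz in $t$. We have $e=\nabla\Psi_t(A)\,\pd_tA$, so $|\pd_tA|\le C|e|$. For a.e.\ $t$, equation \eqref{ode} gives
\[
\pd_te=-\big(f-\nabla\hat p_t(X)\big)-\Res_t(A)+O(|e|).
\]
Apply \eqref{step} with a step $\tau'\downarrow0$ and with the vector $\big(X(t+\tau')-\Psi_{t+\tau'}(A(t))\big)/\tau'$, which tends to $e(t)$ in $\HH$. For a.e.\ $t<t_*$, this yields
\[
\frac{\mathrm d}{\mathrm dt}\cW_t(X(t))\le\ip{f-\nabla\hat p_t(X)}e+C\cF .
\]
The terms containing $f$ cancel in $\cF'$. By \eqref{res} and \eqref{coercive}, $\cF'\le C(\cF+\varepsilon^2)$. Gronwall's inequality gives the first bound in \eqref{Fbound}. The second follows from \eqref{coercive} and continuity.

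\emph{Discrete time.} We use superscripts for values at $t_n<t_*$. Let
\[
\tilde e^{\,n}=\frac{X^{n+1}-\Psi_{t_{n+1}}(A^n)}\tau=V^{n+1}-\frac{(\Psi_{t_{n+1}}-\Psi_{t_n})(A^n)}\tau .
\]
Then $|A^{n+1}-A^n|\le C\tau|\tilde e^{\,n}|$. Taylor expansion of the last quotient at $t_n$ and at $t_{n+1}$ gives, pointwise,
\begin{align}
\tilde e^{\,n}&=e^n-\tau\big(f^n-\nabla\hat p_{t_n}(X^n)\big)-\tau\Res_{t_n}(A^n)+O(\tau^2),\label{e1}\\
e^{n+1}&=\tilde e^{\,n}+O(\tau|\tilde e^{\,n}|+\tau^2).\label{e2}
\end{align}
By \eqref{e1}, \eqref{force}, \eqref{res} and $\tau\le\Lambda\delta^2$,
\begin{equation}\label{e3}
\norm{\tilde e^{\,n}}^2\le C(\cF^n+\varepsilon^2).
\end{equation}
Use the inequality $\frac12\norm{\tilde e^{\,n}}^2\le\frac12\norm{e^n}^2+\ip{\tilde e^{\,n}}{\tilde e^{\,n}-e^n}$ together with \eqref{e1}--\eqref{e3}. It follows that
\[
\tfrac12\norm{e^{n+1}}^2\le\tfrac12\norm{e^n}^2-\tau\ip{f^n-\nabla\hat p_{t_n}(X^n)}{\tilde e^{\,n}}+C\tau(\cF^n+\varepsilon^2).
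\]
Add \eqref{step} with $e=\tilde e^{\,n}$. The terms containing $f^n$ cancel again, and $\tau/\delta^2\le\Lambda$. Thus
\[
\cF^{n+1}\le(1+C\tau)\cF^n+C\tau\varepsilon^2,
\]
which gives the first bound in \eqref{Fbound}. The second follows from \eqref{coercive} at $t_n$, from \eqref{e3}, and from the bound for $A^{n+1}-A^n$.

\emph{Recovery of the error.} We have
\[
\norm{X-\Phi_t}+\norm{V-\pd_t\Phi_t}\le\norm e+C\big(\norm{A-\Id}+\delta^2+\tau\big).
\]
At a coercive time, $\cF$ controls $\norm e^2$, $\cK$ and $B_t(\chi_Z)$. Now \eqref{Ebound} follows from \eqref{Fbound} and \eqref{Bw}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Extend the solution to a reference flow with $\varrho=0$ by Lemma~\ref{lem:extension}.

In case (a), the extension of the pressure is chosen as follows. By \eqref{taylor}, any smooth extension $\tilde p$ satisfies $\tilde p\le-cs$ for $0\le s\le r$, for some small $c,r>0$. Take a smooth function $\vartheta(s)\in[0,1]$, equal to one for $s\le r/2$ and to zero for $s\ge r$, and use
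\[
p=\vartheta\tilde p-(1-\vartheta).
\]
Then $p\le-c\theta$ outside $\Omega_t$. Inside $\Omega_t$, positivity, \eqref{taylor} and compactness give $p\ge c\theta$. Thus Lemma~\ref{lem:coercive}(a) applies. In case (b), Lemma~\ref{lem:coercive}(b) applies to any extension.

In both cases all times are coercive with $\beta=0$, and \eqref{Ebound} is \eqref{main}. For a Lipschitz map $\varphi$ on $\R^d$,
\[
\norm{\varphi-\Pi\varphi}\le\norm{\varphi-\varphi(\Pi\,\Id)}\le h\operatorname{Lip}\varphi .
\]
The stated particle data therefore have $\varepsilon_0\le Ch/\delta$, which proves \eqref{rate}. \qed

\subsection{Proof of Theorem~\ref{thm:negative}}

Suppose that the first assertion is false. Then there is a sequence of relaxed solutions along which $\delta$, $\varepsilon_0$ and $\ell\coloneqq\sup_t\norm{X(t)-\Phi_t}$ tend to zero. Extend $(u,p)$ by Lemma~\ref{lem:extension}. By Lemma~\ref{lem:coercive}(d) and Proposition~\ref{prop:stability},
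\begin{equation}\label{strong}
\norm{V-\pd_t\Phi_t}\to0,\qquad\frac{\norm{X-Z}^2}{\delta^2}\le8\cK+C\delta^2\to0,
\end{equation}
uniformly in time and in the minimizer $Z$.

Choose nonzero nonnegative functions $\alpha\in C_c^\infty(0,T)$ and $\varphi\in C_c^\infty(\R^d)$ such that $\alpha(t)\varphi(x)$ is supported where $x\in\Omega_t$ and $p<0$. Let $\zeta$ be the gradient of the Newtonian potential of $\varphi$, with the sign for which $\dv\zeta=\varphi$. The field $\zeta$ and all its derivatives are bounded. Its forward flow has Jacobian at least one, and so it preserves admissibility. Minimality of $Z$ gives $\ip{X-Z}{\zeta(Z)}\le0$. Since $\zeta(X)\in\HH_N$, every $f\in\fF(X)$ satisfies
\begin{equation}\label{sign}
\ip f{\zeta(X)}\le C\sup_Z\frac{\norm{X-Z}^2}{\delta^2}=o(1).
\end{equation}

Test the momentum equation in \eqref{ode} with $\alpha\,\zeta(X)$ and integrate by parts in time. By \eqref{sign},
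\[
\int_0^T\Big[-\ip V{\alpha'\zeta(X)+\alpha\,(V\cdot\nabla)\zeta(X)}+\alpha\ip{\nabla G(X)}{\zeta(X)}\Big]\dd t\ge-o(1).
\]
For \eqref{scheme}, summation by parts gives the same inequality with a Riemann sum, and with the first term replaced by
\[
-\big\langle V^{n+1},\,\tau^{-1}\big(\alpha(t_{n+1})\zeta(X^{n+1})-\alpha(t_n)\zeta(X^n)\big)\big\rangle .
\]
In both cases we can pass to the limit, by \eqref{strong}, the convergence $\ell\to0$ and the boundedness of $\pd_t\Phi_t$. Since $p=0$ on $\pd\Omega_t$, the result is
\[
0\le\int_0^T\alpha\ip{\pd_t^2\Phi_t+\nabla G(\Phi_t)}{\zeta(\Phi_t)}\dd t
=-\int_0^T\!\alpha\int_{\Omega_t}\nabla p\cdot\zeta=\int_0^T\!\alpha\int_{\Omega_t}p\,\varphi<0 .
\]
This contradiction proves the first assertion.

For the example, we work in the unit disc and rescale afterwards. Let $\psi(|x|)$ be a nonzero smooth radial function with compact support. For $M>0$ and small $a>0$, set
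\[
\psi_a(x)=Ma\,\psi(|x|/a),\qquad u_0=(x_1,-x_2)+(-\pd_2\psi_a,\pd_1\psi_a).
\]
The initial pressure solves $-\Delta p_0=\sum_{i,j}\pd_iu_{0,j}\,\pd_ju_{0,i}$ with zero boundary values. Hence
\[
p_0(x)=\frac{1-|x|^2}2-M^2\int_{|x|/a}^\infty\frac{\psi'(\rho)^2}\rho\dd\rho+p_*(x),
\]
where $\Delta p_*=4\pd_1\pd_2\psi_a$ and $p_*=0$ on the circle. The function $p_*$ is odd in $x_1$, so $p_*(0)=0$. Integrating by parts twice against the Poisson kernel gives $|\nabla_np_*|\le C\norm{\psi_a}_{L^1}\le CMa^3$ on the circle. Take $M$ large and then $a$ small. Then $p_0(0)<0$ and $\nabla_np_0\le-1/2$. By \cite{Lin05}, these data have a smooth solution satisfying \eqref{taylor} on a short time interval. \qed

\subsection{Proof of Theorem~\ref{thm:taylor}}

The smallness condition \eqref{small} is of order $\sigma^d$, whereas surface tension changes the flow by $O(\sigma)$. We therefore first construct a reference flow with defect $O(\sigma^{d+1})$.

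We use the solvability of the linearized Euler equations, due to \textsc{Lindblad} \cite{Lin03}. Under the hypotheses of Theorem~\ref{thm:taylor}, for every smooth field $F$ on $\bigcup_{t\le T}\{t\}\times\overline\Omega_t$ there are smooth $v$ and $\pi$ on this set such that
\begin{equation}\label{linear}
\begin{gathered}
L(v,\pi)\coloneqq D_t^2v+\nabla\pi-\sum_k\pd_kp\,\nabla v_k=F,\qquad\dv v=0\quad\text{in }\Omega_t,\\
\pi=0\quad\text{on }\pd\Omega_t,\qquad v=D_tv=0\quad\text{at }t=0 .
\end{gathered}
\end{equation}

Extend $(u,p)$ by Lemma~\ref{lem:extension}. Consider smooth compactly supported pairs $(v_j,\pi_j)$, $1\le j\le d$, on $[0,T]\times\R^d$, with $\dv v_j=0$ and with $\pi_j=0$ on $\pd\Omega_t$. For fixed $t$, let $\Theta^\sigma_t$ be the time-one map of the autonomous field $\sum_j\sigma^jv_j(t,\cdot)$. Put $\Phi^\sigma_t=\Theta^\sigma_t\circ\Phi_t$. This map preserves volume.

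Pull the mean curvature of $\Phi^\sigma_t(\pd\Omega_0)$ back to $\pd\Omega_0$, and extend it to a smooth compactly supported function $\bar\kappa^\sigma_t$ by a fixed linear extension operator. Define $p^\sigma$ by
\[
p^\sigma_t\circ\Phi^\sigma_t=\Big(p_t+\sum_{j=1}^d\sigma^j\pi_j(t,\cdot)\Big)\circ\Phi_t+\sigma\bar\kappa^\sigma_t .
\]
Then $p^\sigma=\sigma\kappa$ on $\Phi^\sigma_t(\pd\Omega_0)$. On $\overline\Omega_0$, the defect
\[
\pd_t^2\Phi^\sigma_t+(\nabla\Phi^\sigma_t)^{-T}\nabla(p^\sigma_t\circ\Phi^\sigma_t)
\]
is smooth in $\sigma$ and vanishes at $\sigma=0$. Its Taylor coefficient of order $j\le d$ is $L(v_j,\pi_j)\circ\Phi_t$, plus a smooth field determined by the pairs with index less than $j$. The curvature contributes only to the latter field, because it carries a factor $\sigma$. We choose $(v_j,\pi_j)$ successively by \eqref{linear} so that these coefficients vanish, extending each $v_j$ by Lemma~\ref{lem:extension}.

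The initial conditions in \eqref{linear} give $\Phi_0^\sigma=\Id$ and $\pd_t\Phi^\sigma_t|_{t=0}=u_0$ on $\overline\Omega_0$. Therefore $u^\sigma=\pd_t\Phi^\sigma_t\circ(\Phi^\sigma_t)^{-1}$ and $p^\sigma$ form a reference flow whose flow map on $\overline\Omega_0$ is $\Phi^\sigma_t$, and whose defect is $\varrho\le C\sigma^{d+1}$. For small $\sigma$, its derivatives are bounded uniformly in $\sigma$. It satisfies $\nabla_np^\sigma\le-c_0<0$ on the boundary, and
\begin{equation}\label{close}
\norm{\Phi^\sigma-\Phi}_{C^1([0,T]\times\overline\Omega_0)}\le C\sigma .
\end{equation}

Apply Proposition~\ref{prop:stability} to this reference flow, with the constants of Lemma~\ref{lem:coercive}(c). The hypothesis of the theorem gives
\[
\varepsilon\le C(c+\sigma_0)\sigma^d .
\]
If all times before $t_*$ are coercive, then \eqref{Fbound} and $\cR_t(X(t))\le\cF(t)$ give $\mu_t(X(t))\le C\varepsilon$ for $t\le t_*$. Choose $c$ and $\sigma_0$ so small that $C\varepsilon\le c_1\sigma^d/2$. Then \eqref{small} holds at $t_*$ with room to spare. By induction in the discrete case, and by continuity of $t\mapsto\mu_t(X(t))$ in the continuous case, all times are coercive.

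By \eqref{Ebound}, the error relative to $\Phi^\sigma$ is $O(\sigma^d)$. By \eqref{close}, the two flows differ by $O(\sigma)$ in position, in velocity, and in the volume of the symmetric difference of their domains. Hence $\sup_t\Err(t)\le C\sigma$. \qed

\subsection{Optimality of the rate, and containers}\label{sec:complements}

\paragraph{Optimality.}
In the setting of Theorem~\ref{thm:main}, the proof also controls the elongation of the springs. For a minimizer $Z$, put
\[
\Err^+(t)=\Err(t)+\norm{Z-\Phi_t}+\delta^{-1}\norm{X-Z-\delta^2\nabla p_t\circ\Phi_t}.
\]
We have $X-Z-\delta^2\nabla p_t\circ\Phi_t=Y-Z+\delta^2(\nabla p_t(Y)-\nabla p_t\circ\Phi_t)$. By \eqref{wbound}, \eqref{Fbound} and \eqref{Ebound}, the estimates \eqref{main} and \eqref{rate} hold for $\Err^+$ as well. Conversely, for $N<\infty$ and any particle configuration,
\begin{equation}\label{lower}
\Err^+(t)\ge c\Big(\frac{N^{-1/d}}\delta+\delta^2\norm{\nabla p_t}_{L^2(\Omega_t)}\Big).
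\end{equation}
The second term comes from the triangle inequality. For the first, note that $X-\delta^2\nabla p_t(X)$ takes at most $N$ values, while $\chi_Z\le1$. The set where this map is within distance $\rho$ of $Z$ thus has measure at most $CN\rho^d$. Consequently
\[
cN^{-1/d}\le\norm{X-\delta^2\nabla p_t(X)-Z}\le C\delta\Err^+(t).
\]
If $\nabla p_t\not\equiv0$ in $\Omega_t$, then \eqref{lower} shows that no choice of $\delta$ improves the order $N^{-2/(3d)}$ for $\Err^+$. It does not exclude a better rate for the positions alone.

\paragraph{Containers.}
Let $\sigma=0$, let $\mathcal O\subset\R^d$ be a closed set containing $\Omega_0$, and require $\chi_Z\le\one_{\mathcal O}$ in \eqref{potential}. Now $\Omega_0$ may be any bounded open set of volume one. Suppose that $u,p$ are smooth on $[0,T]\times\R^d$ and bounded with all their derivatives. Suppose also that $\Phi_t(\mathcal O)=\mathcal O$, that $\dv u=0$ in $\mathcal O$, that the momentum equation holds in $\Omega_t=\Phi_t(\Omega_0)$, and that
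\begin{equation}\label{container}
p\ge0\ \text{ in }\Omega_t,\qquad p\le0\ \text{ in }\mathcal O\setminus\Omega_t,\qquad |D_tp|\le C|p|\ \text{ in }\mathcal O .
\end{equation}
The free surface is allowed to meet the wall. Then $\cG_t(\chi)=\int|\chi-\one_{\Omega_t}||p_t|$. With $\cD_t\coloneqq\cG_t$, Lemma~\ref{lem:transport} follows directly from \eqref{container}, and \eqref{coercive} holds with $K=C_*=1$ and $\beta=0$.

The proofs of Lemma~\ref{lem:step} and Proposition~\ref{prop:stability} use nothing else about the domain, apart from \eqref{Bw} in the last line. Hence \eqref{main} and \eqref{rate} hold for the positions and the velocities, and $\cG_t(\chi_Z)\le C(\varepsilon_0+\delta^2)^2$. If the fluid fills the container, then $\chi_Z=\one_{\mathcal O}$ and $\cG_t=0$, so \eqref{container} is not needed. This is the setting of \cite{GM18}.

\end{document}
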